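\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The $p$-width of finite simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
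The $p$-width of a finite simple group is the least $k$ such that every element is a product of at most $k$ elements of order $p$. For odd $p$, Malcolm bounded it by three in the alternating groups, the sporadic groups and the groups of Lie rank one. We prove the same bound for all classical groups of sufficiently large dimension and $p$-rank at least three, over every finite field. For each odd $p$ we show that this bound is attained in unbounded rank. We also prove that all but finitely many finite simple groups have $p$-width at most four for every prime divisor $p$ of their order.
\end{abstract}

\maketitle

\section{Introduction}

A non-abelian finite simple group $G$ is generated by each of its non-trivial conjugacy classes, and much work has gone into finding how many factors from a given normal subset are needed to express every element. The best known example is the theorem that every element is a commutator \cite{Ore}. Here we take the set of elements of a fixed prime order $p$ dividing $|G|$. The \emph{$p$-width} $w_p(G)$ is the least $k$ such that every element of $G$ is a product of at most $k$ elements of order $p$.

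Liebeck and Shalev \cite{LS1} showed that $w_p(G)$ is bounded by an unspecified absolute constant. For involutions, Malcolm \cite{M1} obtained the sharp bound $w_2(G)\le 4$. For odd $p$, Guralnick and Tiep \cite{GT} proved that $70$ factors suffice if arbitrary $p$-elements are allowed. Malcolm \cite{M2} then proved that $w_p(G)\le 3$ when $p$ is odd and $G$ is alternating, sporadic or of Lie rank one, and raised two questions. His first asks whether, for a fixed odd $p$, the value three occurs in unbounded rank. His second asks whether $w_p(G)$ ever exceeds three for odd $p$.

Our main result extends his bound to groups of large rank, with no restriction on the field.

\begin{mainthm}\label{thm:three}
There is an absolute constant $n_0$ with the following property. Let $G$ be a finite simple classical group whose natural module has dimension $n\ge n_0$, and let $p$ be an odd prime such that $G$ has an elementary abelian subgroup of order $p^3$. Then $w_p(G)\le 3$.
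\end{mainthm}

The condition on $p$ holds whenever $n\ge 3p$, and also whenever $p$ divides $q(q^2-1)$, where $G$ is defined over $\FF_q$. So for each odd $p$ the theorem applies to every simple group of Lie type of sufficiently large rank. With one more factor we can drop both the condition on the rank and the condition on $p$.

\begin{mainthm}\label{thm:four}
For all but finitely many finite simple groups $G$, we have $w_p(G)\le 4$ for every prime $p$ dividing $|G|$. No linear or unitary group is an exception.
\end{mainthm}

Theorem \ref{thm:three} is sharp for every odd $p$, and this answers Malcolm's first question. As usual, $PSL_n^+=PSL_n$ and $PSL_n^-=PSU_n$.

\begin{mainthm}\label{thm:sharp}
Let $p$ be an odd prime and $G=PSL_n^\epsilon(q)$, where $n\ge\max(n_0,3p)$ and $q-\epsilon$ does not divide $pn$. Then $w_p(G)=3$.
\end{mainthm}

We do not settle the second question completely. By Theorem \ref{thm:three} and \cite{M2}, a group with $w_p(G)>3$ is of Lie type and has either bounded rank or $p$-rank at most two. In those cases we obtain only Theorem \ref{thm:four}. We have not computed $n_0$ or the exceptions to Theorem \ref{thm:four}.

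The proofs rest on writing certain character values as polynomials in $q$ and locating their highest and lowest terms. The highest term gives a character bound (Proposition \ref{prop:bound}) analogous to that of Fomin and Lulov \cite{FL} for symmetric groups. The closest earlier results are those of Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST} and of Taylor and Tiep \cite{TT}. Their bounds hold in good characteristic and contain a factor depending on the rank, which prevents their use here when $q$ is small. Our invariant $\alpha(\bL)$ is a Weyl group version of theirs. The bounds of Guralnick, Larsen and Tiep \cite{GLT} hold for all $q$. They already give three factors when some element of order $p$ has a very small centraliser (see \cite{MP}), but this forces $p$ to be large.

The lowest term gives a covering criterion valid in every dimension (Proposition \ref{prop:gow}). The idea, that the Steinberg character dominates the Frobenius sum with respect to divisibility by the characteristic, is due to Gow \cite{Gow}. He used it for regular semisimple classes; see also \cite{GT2}, and \cite{HLR} for related estimates in $GL_n$.

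\textbf{Notation and layout:}
From now on $p$ is odd. For a simple group $G$ of Lie type over $\FF_q$, we write $l$ for the characteristic and $S$ for the simply connected group with $G=S/Z(S)$. We put $X=\{x\in S: x^p=1\}$, and use the same letter in other groups when no confusion can arise. To prove $w_p(G)\le k$ it is enough to show that each non-trivial element of $G$ has a preimage in $X^k$.

Section \ref{sec:char} contains the character theory. We prove Theorem \ref{thm:three} for $p\ge5$ in Section \ref{sec:large}, and for $p=3$, where the estimates are borderline, in Section \ref{sec:three}. Theorems \ref{thm:four} and \ref{thm:sharp} are proved in Sections \ref{sec:four} and \ref{sec:sharp}.

\section{Character values in classical groups}\label{sec:char}

In Sections \ref{sec:char}--\ref{sec:three}, $S$ is $SL_n^\pm(q)$ (type $A$), $Sp_n(q)$ or a spin group, with natural module $V$ of dimension $n$. Odd-dimensional spin groups are taken only for odd $q$. Write $S=[\bG,\bG]^F$, where $\bG$ is connected reductive with connected centre and simply connected derived group, taking $\bG=GL_n$ in type $A$. Put $\tS=\bG^F$. The set $X$ is closed under inversion and $\tS$-conjugation.

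The Weyl group $W$ acts by permutations or signed permutations of $\{1,\dots,m\}$, where $m=n$ in type $A$ and $m=\lfloor n/2\rfloor$ otherwise. A Levi subgroup $\bL$ determines a partition $I_0,I_1,I_2,\dots$ of this set, with
\[
W_L\cong W_{I_0}\times\Sym(I_1)\times\Sym(I_2)\times\cdots .
\]
Here $I_0$ is empty in type $A$, and otherwise $W_{I_0}$ has the same type as $W$. Let $N$ and $N_L$ be the numbers of reflections in $W$ and $W_L$, and put
\[
r(\bL)=\max(2|I_0|,|I_1|,|I_2|,\dots).
\]

\begin{defn}
For $\Phi\in\Irr(W)$, let $b(\Phi)$ be the least degree in which $\Phi$ occurs in the polynomial functions on the reflection representation, and let $\beta(\Phi)=N-b(\Phi)$. Define $\beta(\psi)=N_L-b(\psi)$ for $\psi\in\Irr(W_L)$ in the same way. Let $\alpha(\bL)$ be the least non-negative number such that $\beta(\psi)\le\alpha(\bL)\beta(\Phi)$ whenever $\psi$ is a constituent of $\Phi|_{W_L}$.
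\end{defn}

\begin{lem}\label{lem:weyl}
Put $\alpha=\alpha(\bL)$ and $r=r(\bL)$.
\begin{enumerate}[(i)]
\item We have $\alpha\le r/n$ in type $A$, and $\alpha\le (r+2)/(n-2)$ in the other types.
\item In type $A$, if there are three sets $I_i$ and their sizes differ by at most one, then $\alpha\le1/3$.
\item Suppose that $W_L=W_{I_0}$, and that $2|I_0|<m$ in types $B$, $C$, or $2|I_0|\le m$ in type $D$. Then $\alpha<1/2$.
\item If $\Phi\ne\sgn$ then $\beta(\Phi)\ge(m-1)/2$. If $d\ge(m-1)/2$ then
\[
\sum_{\beta(\Phi)\le d}\Phi(1)^2\le(2m)^{6d/(m-1)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Label $\Phi$ by a partition of $m$ in type $A$, and by a pair of partitions $(\lambda,\mu)$ otherwise. Let $c_1,c_2,\dots$ be the lengths of all the columns. Put $\pi=m^2-\sum c_k^2$ and $j=m-\max c_k$, so that $\pi\ge mj$. The standard formulae for $b(\Phi)$ \cite[Ch.~5]{GP} give
\begin{equation}\label{eq:beta}
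\beta(\Phi)=\pi/2,\qquad \pi+|\lambda|,\qquad \pi-\min(|\lambda|,|\mu|)
\end{equation}
in types $A$, $B/C$ and $D$ respectively. Also $\Phi$ contains the sign character of a reflection subgroup $W'$ with one factor for each column. For a column of length $c$ this factor is $\Sym(c)$ in type $A$ and $W(D_c)$ otherwise, except that it is $W(B_c)$ for the columns of $\mu$ in types $B$ and $C$.

Let $\psi$ be a constituent of $\Phi|_{W_L}$. By Mackey's formula we may replace $W'$ by a conjugate so that $\psi$ contains the sign character of $W_L\cap W'$. A polynomial negated by a reflection is divisible by the corresponding root. Hence $\beta(\psi)$ is at most the number of reflections of $W_L$ outside $W'$.

The choice of $W'$ distributes $1,\dots,m$ among the columns. For a subset $I$, let $\pi(I)$ be the number of ordered pairs from $I$ lying in different columns. Let $\lambda_I$ and $\mu_I$ be the numbers of elements of $I$ lying in $\lambda$ and $\mu$. Then
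\begin{equation}\label{eq:psi}
\beta(\psi)\le\tfrac12\sum_{i\ge1}\pi(I_i)+\pi(I_0)+\lambda_{I_0},
\end{equation}
where the last term is present only in types $B$ and $C$.

(i) Let $c_{ik}$ be the number of elements of $I_i$ in column $k$. By Cauchy--Schwarz, $\sum_i c_{ik}^2/|I_i|\ge c_k^2/m$, and so $\sum_i\pi(I_i)/|I_i|\le\pi/m$. Thus the terms of \eqref{eq:psi} other than $\lambda_{I_0}$ sum to at most $r\pi/2m$. This settles type $A$. It also settles type $D$, where $\min(|\lambda|,|\mu|)\le j\le\pi/m$. In types $B$ and $C$, either $|\lambda|\le j$ or $|\lambda|\ge m-j$. In both cases $\lambda_{I_0}\le r|\lambda|/2m+j$, so $\beta(\psi)\le(r+2)\beta(\Phi)/2m$.

(ii) We have $\sum_i|I_i|^2=n^2/3+\delta$, where $\delta=0$ if $3\mid n$ and $\delta=2/3$ otherwise. Also $\sum_ic_{ik}^2\ge c_k^2/3$, with an excess of at least $2/3$ if $3\nmid c_k$. Such a column exists when $\delta\ne0$. Therefore $\sum_i\pi(I_i)\le\pi/3$.

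(iii) Put $I=I_0$ and let $J$ be its complement. Let $|I|-h$ be the largest number of elements of $I$ in one column, so that $\pi(I)\le h(2|I|-h-1)$. For $y\in J$, let $\delta_y$ be the number of elements of $I$ outside the column of $y$. Then $\delta_y\ge h$, and $\delta_y\ge\lambda_I$ if $y$ lies in $\mu$. Since $\pi=\pi(I)+\pi(J)+2\sum\delta_y$ and $|J|\ge|I|$, we have
\[
E:=\pi-2\pi(I)\ \ge\ \pi(J)+2\sum_{y\in J}(\delta_y-h)+h(h+1).
\]
We must show that $2\beta(\psi)<\beta(\Phi)$ whenever $\beta(\psi)>0$.

In types $B$ and $C$ it suffices that $E>\lambda_I-\lambda_J$. If $\lambda_I>h$ then $E\ge\mu_J=|J|-\lambda_J>\lambda_I-\lambda_J$. If $\lambda_I\le h$ then $h>0$ by \eqref{eq:psi}, and $E>h\ge\lambda_I$.

In type $D$ we have $h>0$, and it suffices that $E>\min(|\lambda|,|\mu|)$. By symmetry we may assume $\mu_I\le h$. If $\lambda_J>0$ then $\pi(J)\ge\mu_J$, so $E>|\mu|$. If $\lambda_J=0$ then $|\lambda|=\lambda_I$, and either $\lambda_I\le h<E$, or $\lambda_I>h$ and $E\ge2|J|>\lambda_I$.

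(iv) By \eqref{eq:beta}, $\beta(\Phi)\ge j(m-1)/2$, and the only character other than $\sgn$ with $j=0$ has $\beta=m$. Put $u=\lfloor 2d/(m-1)\rfloor\ge1$. If $\beta(\Phi)\le d$ then $j\le u$. So $\Phi$ contains the sign character of $\Sym(m-u)$ in type $A$, and of $W(D_{m-u})$ otherwise (read as the trivial group if $u\ge m$). This subgroup has index at most $2(2m)^u$, which therefore bounds the sum of the degrees of these $\Phi$. The sum of their squares is at most $4(2m)^{2u}\le(2m)^{3u}$.
\end{proof}

The next definition lets us treat the cases $p\ne l$ and $p=l$ together.

\begin{defn}
Let $s\in\tS$ be semisimple, and suppose that $\mathbf{C}=C_\bG(s)$ is a Levi subgroup of $\bG$. Let $\mathbf{Q}$ be the unipotent radical of an $F$-stable parabolic subgroup of $\mathbf{C}$, with $F$-stable Levi complement $\bL$. We call $D=s\mathbf{Q}^F$ a \emph{Levi coset}, and put $r(D)=r(\bL)$ and $\alpha(D)=\alpha(\bL)$. For a character $\chi$, we write $\chi(D)$ for its mean value on $D$.
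\end{defn}

Taking $\mathbf{Q}=1$ gives $D=\{s\}$ and $\bL=\mathbf{C}$. By the Frobenius formula, $g$ is a product of $\tS$-conjugates of elements of $D_1,\dots,D_k$ provided that
\begin{equation}\label{eq:frob}
\sum_{\chi\in\Irr(\tS)}\frac{\chi(D_1)\cdots\chi(D_k)\chi(g^{-1})}{\chi(1)^{k-1}}\ne0 .
\end{equation}

We recall what we need from Lusztig's classification \cite[Thm.~4.23 and Ch.~4]{Lu}; see also \cite{GM}. Each $\chi\in\Irr(\tS)$ lies in the series of a semisimple element $t$ of the dual group. The centraliser of $t$ is connected, and its Weyl group $W_t$ is a reflection subgroup of $W$, with $N_t$ reflections, say. The stabiliser of $t$ in $W\langle F\rangle$ is $W_t\langle\sigma\rangle$, where $\sigma\in WF$ preserves a positive system of $W_t$. To $\chi$ is attached a family $\cF\subseteq\Irr(W_t)$, with invariants $a$ and $A$. Put $d=N-N_t+A$. There is an integer $n_\chi\le|\cF|$, equal to $1$ in type $A$ and to a power of $2$ otherwise, such that the following hold.
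\begin{enumerate}[(L1)]
\item For $v\in W_t$, the multiplicity of $\chi$ in the Deligne--Lusztig character labelled by $(v\sigma,t)$ is $\sum_\phi m_\phi\tilde\phi(v\sigma)$. The sum is over the $\sigma$-stable $\phi\in\cF$, with fixed rational extensions $\tilde\phi$ of finite image, and $|m_\phi|\le1$ and $n_\chi m_\phi\in\mathbb{Z}$.
\item The degree polynomial $P(z)$ of $\chi$, which satisfies $P(q)=\chi(1)$, has degree $d$. It is $n_\chi^{-1}z^a$ times a product of cyclotomic polynomials.
\item Every $\phi\in\cF$ has $b(\phi)\ge a$ and $b(\phi\otimes\sgn)\ge N_t-A$. Moreover $a<N$ unless $\chi=\St\cdot\theta$ with $\theta\in\Irr(\tS/S)$, where $\St$ is the Steinberg character.
\end{enumerate}
Put $M_\phi=\operatorname{Ind}_{W_t}^W\phi$, $M=\bigoplus_{\phi\in\cF}M_\phi$ and $\Delta=\dim M$. By (L3) and Frobenius reciprocity, each constituent $\Phi$ of $M$ satisfies
\begin{equation}\label{eq:M}
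\beta(\Phi)\le N-a,\qquad \beta(\Phi\otimes\sgn)\le d.
\end{equation}

\begin{lem}\label{lem:expand}
Let $D$ be a Levi coset and $\alpha=\alpha(D)$. Then $\chi(D)=\sum_i\gamma_iq^i$, where each $n_\chi\gamma_i$ is an algebraic integer, $\sum_i|\gamma_i|\le\Delta$, and $\gamma_i=0$ unless
\[
N_L-\alpha(N-a)\le i\le\alpha d .
\]
When $D=\{1\}$ we have $\sum_i\gamma_iz^i=P(z)$.
\end{lem}

\begin{proof}
On elements with semisimple part $s$, the character $\chi$ agrees with its Lusztig restriction to $\mathbf{C}$ \cite[Ch.~12]{DM}. Averaging over $\mathbf{Q}^F$ is Harish-Chandra restriction to $\bL$, so $\chi(D)={}^*R_\bL^\bG\chi(s)$.

Take a maximally split torus of $\bL$ as reference torus, and let $H=\bigoplus H^i$ be the coinvariant algebra of $W_L$, on which we let $F$ act through its part of finite order. Expand the regular character of $\bL^F$ in Deligne--Lusztig characters \cite[Ch.~12]{DM} and translate by the central element $s$. This gives
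\[
\chi(D)=\frac1{|W_L|}\sum_{w\in W_L}\Bigl(\sum_iq^i\tr(wF,H^i)\Bigr)\sum_{\theta\in\Irr(\mathbf{T}_w^F)}\theta(s)\,\langle\chi,R_{\mathbf{T}_w}^\bG\theta\rangle .
\]
The characters $\theta$ that contribute correspond to the points $t'$ of the orbit $Wt$ that are fixed by $wF$. Pairs $(\mathbf{T}_w,\theta)$ for which $t'$ lies in a given $W_L$-orbit $O$ are geometrically conjugate in $\bL$. Since $Z(\bL)$ is connected, $\theta(s)$ is a root of unity $\theta_O$ depending only on $O$.

For $\sigma$-stable $\phi$, inducing $\tilde\phi$ extends $M_\phi$ to $W\langle F\rangle$. This module is a direct sum of subspaces indexed by $Wt$; let $M_{\phi,O}$ be the sum of those indexed by $O$. By (L1), the multiplicities belonging to the points of $O$ fixed by $wF$ add up to $\sum_\phi m_\phi\tr(wF,M_{\phi,O})$. Averaging over $w$, we obtain the required expansion with
\[
\gamma_i=\sum_{O=FO}\theta_O\sum_\phi m_\phi\tr\bigl(F,(H^i\otimes M_{\phi,O})^{W_L}\bigr).
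\]
Each trace is a sum of roots of unity, so $n_\chi\gamma_i$ is integral. As $H$ affords the regular representation of $W_L$, we have $\sum|\gamma_i|\le\dim(H\otimes M)^{W_L}=\Delta$.

If $\gamma_i\ne0$, then some constituent $\psi$ of $M|_{W_L}$ occurs in $H^i$, and hence $\psi\otimes\sgn$ occurs in $H^{N_L-i}$. Thus $N_L-\beta(\psi)\le i\le\beta(\psi\otimes\sgn)$, and \eqref{eq:M} gives the stated range. For $D=\{1\}$, our formula is the usual expression for the degree polynomial.
\end{proof}

\begin{prop}\label{prop:bound}
Let $\varepsilon>0$. If $n$ is sufficiently large in terms of $\varepsilon$, then
\[
|\chi(D)|\le\chi(1)^{r(D)/n+\varepsilon}
\]
for all $q$, all Levi cosets $D$ and all $\chi\in\Irr(\tS)$.
\end{prop}

\begin{proof}
We may assume that $\chi$ is not linear. Then $M$ has a non-trivial constituent, so $d\ge(m-1)/2$ by \eqref{eq:M} and Lemma \ref{lem:weyl}(iv). Since $M$ embeds in the regular representation of $W$, the same two results give $\Delta\le(2m)^{6d/(m-1)}$. Hence $\Delta=q^{o(d)}$ as $n\to\infty$, uniformly in $q$ and $\chi$.

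Next we bound $\chi(1)$ from below. The polynomial $f(z)=n_\chi z^dP(1/z)$ has $f(0)=1$ and no zeros in the open unit disc, by (L2). On that disc $|f|\le n_\chi\Delta\le\Delta^2$, by Lemma \ref{lem:expand}. So $h=\log(\Delta^2/|f|)$ is non-negative and harmonic there, and Harnack's inequality gives $h(1/q)\le3h(0)$. Thus $|f(1/q)|\ge\Delta^{-4}$, and
\[
\chi(1)\ge q^d\Delta^{-5}=q^{(1-o(1))d}.
\]
Finally $|\chi(D)|\le\Delta q^{\alpha(D)d}$ by Lemma \ref{lem:expand}, and $\alpha(D)\le r(D)/n+o(1)$ by Lemma \ref{lem:weyl}(i).
\end{proof}

\begin{prop}\label{prop:gow}
Let $D_1,\dots,D_k\subseteq S$ be Levi cosets with $\sum_i\alpha(D_i)<k-2$. Suppose that $S$ has type $A$, or that $q$ is odd, or that $q$ is sufficiently large in terms of $n$ and $k$. Then $1$ is a product of $\tS$-conjugates of elements of $D_1,\dots,D_k$.
\end{prop}

\begin{proof}
Let $v$ be an $l$-adic valuation on the algebraic numbers with $v(q)=1$. Write $N_i$ for the number $N_L$ attached to $D_i$, and put $v_0=\sum N_i-(k-2)N$. Consider the sum \eqref{eq:frob} with $g=1$.

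The Steinberg character vanishes on $D_i$ except at its one semisimple element $s_i$, where it is $\pm|C_{\tS}(s_i)|_l$. So $\St(D_i)=\pm q^{N_i}$, and the characters $\St\cdot\theta$ together contribute $\pm|\tS:S|q^{v_0}$. This has valuation $v_0$.

For any other $\chi$ we have $N-a\ge1$ and $v(\chi(1))\le a$. By Lemma \ref{lem:expand}, its term has valuation at least
\[
v_0+\Bigl(k-2-\sum_i\alpha(D_i)\Bigr)(N-a)-k\,v(n_\chi).
\]
In type $A$, and when $q$ is odd, $v(n_\chi)=0$. Otherwise $v(n_\chi)\to0$ as $q\to\infty$ with $n$ fixed, and there are only finitely many possibilities for the numbers $\alpha(D_i)$. In each case the valuation exceeds $v_0$, so the sum is non-zero.
\end{proof}

\section{Classical groups of large rank}\label{sec:large}

The \emph{support} $\supp(g)$ of $g\in S$ is the codimension of its largest eigenspace on $V$, taken over the algebraic closure. We use two results from the literature.

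\begin{thm}\label{thm:cited}
\begin{enumerate}[(i)]
\item \cite[Thm.~1.2]{LS2} For each fixed $\tau>0$, the sum of $\psi(1)^{-\tau}$ over the non-trivial $\psi\in\Irr(S)$ tends to $0$ as $n\to\infty$, uniformly in $q$.
\item \cite[Thm.~A and \S6]{LT} There is an absolute constant $c>0$ such that, for $S$ quasisimple, $|\psi(g)|\le\psi(1)^{1-c\supp(g)/n}$ for all $\psi\in\Irr(S)$ and $g\in S$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:cover}
Let $n$ be sufficiently large, let $k\in\{3,4\}$ and put $\rho=1-2/k$. Let $D\subseteq X$ be a Levi coset and $g\in S$. Then $g\in X^k$ in each of the following cases:
\begin{enumerate}[(i)]
\item $r(D)\le(\rho-10^{-3})n$;
\item $r(D)\le\rho n+10$ and $\supp(g)\ge n/100$.
\end{enumerate}
\end{prop}

\begin{proof}
The linear characters contribute $|\tS:S|$ to \eqref{eq:frob}. Any other $\chi$ lies over a non-trivial $\psi\in\Irr(S)$, and $\psi(1)\le\chi(1)\le n\psi(1)\le\psi(1)^2$ because $|\tS:SZ(\tS)|\le n$. At most $|\tS:S|$ characters lie over a given $\psi$. By Theorem \ref{thm:cited}(i), it therefore suffices to bound the term of $\chi$ by $\chi(1)^{-\tau}$ for an absolute $\tau>0$.

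By Proposition \ref{prop:bound}, this term has modulus at most
\[
\chi(1)^{k(r(D)/n-\rho+\varepsilon)}\,\frac{|\chi(g)|}{\chi(1)},
\]
where $\varepsilon>0$ is as small as we wish. In case (i) this is enough. In case (ii), Theorem \ref{thm:cited}(ii), applied to the constituents of $\chi|_S$, gives $|\chi(g)|/\chi(1)\le\chi(1)^{-c/200}$, and we take $\varepsilon$ small compared with $c$.
\end{proof}

We now choose the cosets. In the linear case, an orthogonal sum means a direct sum and an isometry means an invertible linear map.

Suppose that $p\ne l$, and let $f$ be the order of $q$ modulo $p$, or of $-q$ in the unitary case. Put $e=f$ in type $A$ and $e=\operatorname{lcm}(2,f)$ otherwise, so that $e$ divides $p-1$. The following facts can be found in \cite[Ch.~3]{BG}. An isometry of order $p$ is an orthogonal sum of an identity map and of \emph{blocks}. Each block acts on an $e$-dimensional space of fixed isometry type with $e$ distinct non-trivial eigenvalues, and has determinant $1$ if $e>1$. Let $\kappa$ be the largest number of pairwise orthogonal blocks that fit in $V$. Then $n-\kappa e\le e$, and equality is possible only for orthogonal groups of even dimension. If $e>1$, then $\kappa$ is the $p$-rank of $G$. In particular the $p$-rank is at least three when $n\ge3p$.

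An element of order $p$ in $\Omega(V)$ lifts to one in the spin group. Since $-1$ is not an eigenvalue, the centraliser in $\bG$ of a semisimple element of order $p$ is a Levi subgroup.

\begin{lem}\label{lem:cosets}
Let $p$ divide $|S|$. In each of the following cases there is a Levi coset $D\subseteq X$ with the stated property.
\begin{enumerate}[(i)]
\item $S$ has type $A$ and $p\mid q(q^2-1)$: $\alpha(D)\le1/3$.
\item $p=3$: $r(D)\le n/3+10$.
\item $p\ge5$, and $p=l$ or $e\le3$: $r(D)\le n/4+10$.
\item $p\ne l$ and $e>1$: $r(D)\le\max(\kappa,n-\kappa e)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $n=2u+u'$ with $|u-u'|\le1$, and let $\zeta$ be a primitive $p$th root of unity. If $p\ne l$, take an element with eigenvalues $\zeta,\zeta^{-1},1$ of multiplicities $u,u,u'$. If $p=l$, take the unipotent radical of the stabiliser of a flag with quotients of dimensions $u,u',u$; its elements satisfy $(x-1)^3=0$. Now apply Lemma \ref{lem:weyl}(ii). The same constructions with $u=\lfloor n/3\rfloor$ give (ii).

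For (iii) with $p=l$, use a flag with five quotients of nearly equal dimension. If $e\le2$, form a sum of blocks with eigenvalues $\zeta^{\pm1},\zeta^{\pm2}$. If $e=3$, then $p\ge7$, and we form a sum of two blocks with six distinct eigenvalues. Repeat this sum as often as possible. For (iv), take a sum of $\kappa$ blocks.
\end{proof}

\textbf{Proof of Theorem \ref{thm:three} for $p\ge5$:}
If $p\neq l$ and $e\ge4$, then $\kappa\ge3$ by hypothesis, so both $\kappa$ and $n-\kappa e$ are at most $n/4$. Thus Lemma \ref{lem:cosets} always provides a coset with $r(D)\le n/4+10$, and Proposition \ref{prop:cover}(i) gives $S=X^3$. \qed

\begin{rem*}
The same argument works in $p$-rank one or two, provided that some element of order $p$ has no eigenspace of dimension greater than $0.33n$.
\end{rem*}

\section{Elements of order three}\label{sec:three}

Let $p=3$. Proposition \ref{prop:cover}(ii) deals with elements of large support, so we must treat elements that are close to a scalar. We begin with two constructions. The first is the usual way of producing a commutator in a wreath product.

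\begin{lem}\label{lem:wreath}
Let $V=U\perp U\perp U$ and $g=(h,\lambda,\lambda)$, where $\lambda$ is a scalar isometry and $\lambda^2h$ is a commutator of isometries of $U$. Then $g$ is a product of three isometries of order $3$ and determinant $1$.
\end{lem}

\begin{proof}
Let $\sigma$ permute the summands so that $\sigma(h_1,h_2,h_3)\sigma^{-1}=(h_2,h_3,h_1)$. If $h_1h_2h_3=1$, then $(h_1,h_2,h_3)\sigma$ has order $3$ and determinant $1$. Writing $\lambda^2h=y^{-1}z^{-1}yz$, we have
\[
g=(y^{-1}z^{-1},\,z,\,y)\sigma\cdot(\lambda y^{-1},\,\lambda^{-2}yz,\,\lambda z^{-1})\sigma\cdot\sigma.\qedhere
\]
\end{proof}

We shall combine this with the theorem that, apart from finitely many groups, every element of a finite quasisimple group is a commutator \cite{LOST}.

\begin{lem}\label{lem:poly}
Let $K$ be a field and $h\in GL_d(K)$ with $d\ge3$. Suppose that $h$ is cyclic, or that $d=3$ and $h$ is not scalar. Let $\varphi$ be a monic irreducible polynomial of degree $d$ with $\varphi(0)=\det(-h)$. Then there is $x\in SL_d(K)$ such that $x^3=1$ and $xh$ has characteristic polynomial $\varphi$.
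\end{lem}

\begin{proof}
If $h$ is cyclic, choose a basis in which its $i$th row is the $(i-1)$th unit vector for each $i\ge2$. Let
\[
x=\begin{pmatrix}x_0&Y\\0&I_{d-2}\end{pmatrix},
\]
where $x_0$ has characteristic polynomial $z^2+z+1$. Then $x^3=1$ and $\det x=1$ for every $Y$. Choose $x_0$ so that $y=xh$ has $y_{21}\ne0$. By varying $Y$ we may prescribe $y_{1j}$ and $y_{2j}$ for $2\le j\le d-1$. The characteristic polynomial of $y$ is
\[
(z-y_{11})\Bigl(z^{d-1}-\sum_{j\ge2}y_{2j}z^{d-j}\Bigr)-y_{21}\sum_{j\ge2}y_{1j}z^{d-j}.
\]
We use $y_{22}$ to fix the coefficient of $z^{d-1}$, and then the $y_{1j}$ to fix those of $z^{d-2},\dots,z$. The constant term is determined by $\det h$.

Otherwise $d=3$ and $h=\lambda(1+R)$ with $R$ of rank one. Let $x$ be the companion matrix of $z^3-1$. Changing the last column of $\lambda x$ gives a matrix $\lambda x(1+R')$ with characteristic polynomial $\varphi$, where $R'$ has rank one. Comparing determinants gives $\tr R'=\tr R$, so $R'$ is conjugate to $R$.
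\end{proof}

Over a finite field $K$ such a polynomial $\varphi$ always exists. Indeed, the extension of degree $d$ has $(|K|^d-1)/(|K|-1)$ elements of each non-zero norm, and fewer than $2|K|^{\lfloor d/2\rfloor}$ elements lie in proper subfields. If $K=\FF_{q^2}$, let $\varphi^*$ be the polynomial whose roots are the $(-q)$th powers of the roots of $\varphi$. At most $q^d+1$ elements are roots of irreducible polynomials of degree $d$ with $\varphi=\varphi^*$, so the same count allows us to take $\varphi\ne\varphi^*$.

Below, $J_k$ denotes a unipotent Jordan block of size $k$.

\begin{prop}\label{prop:typeA}
Let $S=SL_n^\pm(q)$, where $n\ge100$ and $3\nmid n$. Let $g\in S$ be non-scalar, and suppose that $V=V'\perp V''$ is a $g$-invariant decomposition with $\dim V'\le n/20$ and with $g$ acting as a scalar $\lambda$ on $V''$. Write $V'$ as an orthogonal sum of orthogonally indecomposable $g$-invariant subspaces. If $S=SU_n(2)$, assume that $g$ does not act as $\lambda J_2$ on any of them. Then $g\in X^3$.
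\end{prop}

\begin{proof}
Let $D_0\subseteq X$ be as in Lemma \ref{lem:cosets}(i). If $g$ is semisimple then $\alpha(\{g^{-1}\})<1$ by Lemma \ref{lem:weyl}(i), and we apply Proposition \ref{prop:gow} to $D_0,D_0,D_0,\{g^{-1}\}$.

So assume that $g$ is not semisimple. We shall construct a Levi coset $D\subseteq Xg$ with $r(D)<n/3$. Proposition \ref{prop:gow}, applied to $D_0,D_0,D$, then shows that $Xg$ meets $X^2$, as required. Let $\Lambda$ be the set of roots of $z^3-\lambda^3$.

\emph{Step 1.} Let $Y$ be one of the summands of $V'$ on which $g$ is not semisimple. We claim that, after adjoining to $Y$ an orthogonal summand of $V''$ of dimension at most $4$, there is an isometry $x_Y$ of the enlarged space $Y^+$ with the following properties. It satisfies $x_Y^3=1$ and $\det x_Y=1$. The characteristic polynomial of $x_Yg$ on $Y^+$ is squarefree and does not vanish at $\lambda$. Finally, this polynomial has no root in $\Lambda$ unless $\dim Y^+\ge7$.

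In the linear case $g$ is cyclic on $Y$. We adjoin one dimension if $\dim Y=2$, and apply Lemma \ref{lem:poly}.

Now consider the unitary case. By \cite{Wall}, either $Y$ is the sum of two dual totally isotropic cyclic subspaces, or $Y$ is cyclic with minimal polynomial $\varphi_0^k$, where $\varphi_0=\varphi_0^*$ is irreducible. In the first case let $U$ be one of the two subspaces, and in the second let $U=\varphi_0(g)^{\lceil k/2\rceil}Y$. If $\varphi_0=z-\lambda$ and $k$ is odd, we make one adjustment. Take $w$ spanning $U^\perp/U$, adjoin a vector $v\in V''$ with $(v,v)=-(w,w)$, and add $w+v$ to $U$. In all cases $U$ is now a non-zero, invariant, totally isotropic, cyclic subspace. The quotient $U^\perp/U$ is either zero or irreducible with characteristic polynomial $\varphi_0\ne z-\lambda$.

Suppose that $g$ does not act as $\lambda J_2$ on $Y$. Then $g|_U\ne\lambda$. If $\dim U<3$, adjoin $3-\dim U$ hyperbolic planes from $V''$, and add an isotropic vector from each to $U$. Apply Lemma \ref{lem:poly} to $g|_U$ with $\varphi\ne\varphi^*$. Extend the resulting element to an isometry $x_Y$ in a Levi subgroup of the stabiliser of $U$, acting trivially on $U^\perp/U$. Then $x_Yg$ has characteristic polynomial $\varphi\varphi^*$ or $\varphi\varphi^*\varphi_0$, and the claim follows.

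If $g$ acts as $\lambda J_2$ on $Y$, then $q>2$, and we work in $SU_2(q)\cong SL_2(q)$. For $y\in\FF_q^\times$ the first factor in the product
\[
\begin{pmatrix}0&-y^{-1}\\y&-1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
has order $3$, and the product has trace $y-1\ne-1$. As $q>2$, we may choose $y$ with $y-1\ne\pm2$. The product then has distinct eigenvalues, neither of which is a cube root of unity. This proves the claim.

\emph{Step 2.} Carry out Step 1 for each such $Y$, using pairwise orthogonal parts of $V''$, and let $V_1$ be the sum of the spaces $Y^+$. Then $V=V_1\perp V_2\perp E$, where $g$ is semisimple on $V_2\perp E$ and $E$ is the kernel of $g^3-\lambda^3$ on that space. We have $\dim(V_1\perp V_2)\le3n/20$. Write $\dim E=2u+u'$ with $|u-u'|\le1$. Let $x$ act as $x_Y$ on each $Y^+$ and trivially on $V_2$. It remains to define $x$ on $E$.

If $l=3$, then $g|_E=\lambda$. Let $x|_E$ range over the unipotent radical of the stabiliser of a flag with quotients of dimensions $u,u',u$. Since $xg$ is semisimple on $V_1\perp V_2$ and does not have eigenvalue $\lambda$ there, the elements $xg$ form a Levi coset $D$.

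If $l\ne3$, put $\delta=\lambda^{-1}g|_E$. Then $\delta^3=1$, and $\delta-1$ has rank at most $n/20\le u$. So there is an isometry $\delta'$ of $E$ that agrees with $\delta$ on the image of $\delta-1$, satisfies $\delta'^3=1$, and has eigenvalue multiplicities $u,u,u'$. It commutes with $\delta$. Put $x|_E=\delta'\delta^{-1}$, so that $x^3=1$ and $xg$ is semisimple. If $\det x\ne1$, then $\det x$ is a scalar isometry of order $3$. As $3\nmid n$, we may multiply $x$ by a power of this scalar to obtain determinant $1$, without changing any multiplicity. Put $D=\{xg\}$.

It remains to bound $r(D)$, which we do before the rescaling. Eigenvalues outside $\Lambda$ have multiplicity at most $3n/20$. Each $Y^+$ contributes at most $(\dim Y^+-2)/3$ to the multiplicity of a given element of $\Lambda$, and there is at least one $Y^+$. The remaining parts of the partition attached to $D$ therefore have size at most
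\[
\frac{\dim E+2}{3}+\frac{\dim V_1-2}{3}\le\frac n3 .
\]
Since $3\nmid n$, we conclude that $r(D)<n/3$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:three} for $p=3$:}
By Lemma \ref{lem:cosets}(ii) and Proposition \ref{prop:cover}(ii), we need only consider elements $g$ with $0<\supp(g)<n/100$. In the orthogonal case we work in $\Omega(V)$, which contains every isometry of order $3$. We have $V=V'\perp V''$, where $\dim V'\le n/50$ and $g$ acts on $V''$ as a scalar isometry $\lambda$. In the symplectic case we may replace $g$ by $-g$, so we may assume there that $\lambda=1$.

Suppose that $\lambda=1$. Choose a non-degenerate $U\supseteq V'$ with $n/4\le\dim U\le n/3-1$. Then $U^\perp$ contains a copy of $U\perp U$. The element $g|_U$ lies in the quasisimple classical group on $U$, so it is a commutator, and Lemma \ref{lem:wreath} applies.

Next let $G$ be orthogonal, with $q$ odd and $\lambda=-1$. The element $-1$ of $SL_2(3)$ is a product of three elements of order $3$, and $SL_2(3)\le SL_2(q)\le\Omega_4^+(q)$ with $-1$ acting as $-I_4$. So we may discard from $V''$ up to two $4$-spaces of plus type, and assume that $3\mid n$. Choose a non-degenerate $U\supseteq V'$ of dimension $n/3$ whose Gram determinant equals that of $V$ modulo squares. Then $V\cong U\perp U\perp U$ and $g=(h,-1,-1)$. As $-1\in\Omega(U\perp U)$, we have $h\in\Omega(U)$, and again Lemma \ref{lem:wreath} applies.

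Finally let $S$ have type $A$. If $3\mid n$, write $g=(h,\lambda,\lambda)$ in the same way. Then $\det(\lambda^2h)=1$, so Lemma \ref{lem:wreath} applies. If $3\nmid n$, Proposition \ref{prop:typeA} completes the proof, unless $S=SU_n(2)$ and there are summands $\lambda J_2$.

In that case, let $U$ be the sum of those summands together with part of $V''$, chosen so that $\dim U=\lfloor n/50\rfloor$. Take two further copies of $U$ inside $V''$. Since $\lambda^3=1$, Lemma \ref{lem:wreath} applies to $g$ on $U\perp U\perp U$. On the orthogonal complement, whose dimension is prime to $3$, the element $g$ has determinant $1$. There it is either trivial or satisfies the hypotheses of Proposition \ref{prop:typeA}. \qed

\section{Products of four elements}\label{sec:four}

We now allow $S$ to be exceptional as well. Two known covering theorems reduce Theorem \ref{thm:four} to a statement about regular semisimple elements.

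\begin{thm}\label{thm:twoclasses}
Let $S$ be a quasisimple, simply connected group of Lie type.
\begin{enumerate}[(i)]
\item \cite[Thm.~1.1]{GT} There are regular semisimple $y_1,y_2\in S$ with $y_1^Sy_2^S\supseteq S\setminus Z(S)$.
\item \cite[Thm.~1]{EG} If $y$ is a regular element of a maximally split torus of $S$, then $y^Sy^S\supseteq S\setminus Z(S)$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:regular}
Let $p$ divide $|S|$. Every regular semisimple element of $S$ lies in $X^2$ in each of the following cases.
\begin{enumerate}[(i)]
\item $S$ has type $A$.
\item $S$ is a symplectic or spin group with $p\ne l$; either $n<2e$, or $n=2e$ and $S$ is a spin group; and $q$ is odd or sufficiently large in terms of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
A regular semisimple element forms a Levi coset with $\alpha=0$. By Proposition \ref{prop:gow}, it suffices to find a Levi coset $D\subseteq X$ with $\alpha(D)<1/2$.

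In case (i), if $p\mid q(q^2-1)$ we use Lemma \ref{lem:cosets}(i). Otherwise $e\ge3$, so Lemma \ref{lem:cosets}(iv) gives $r(D)<n/2$, and Lemma \ref{lem:weyl}(i) applies. In case (ii), take an element with a single block. Then $W_L=W_{I_0}$ with $|I_0|=m-e/2$, and Lemma \ref{lem:weyl}(iii) applies.
\end{proof}

\textbf{Proof of Theorem \ref{thm:four}:}
Involutions are covered by \cite{M1}, and the alternating, sporadic and rank one groups by \cite{M2}. Linear and unitary groups are covered, without exception, by Proposition \ref{prop:regular}(i) and Theorem \ref{thm:twoclasses}(i). It is now enough to treat the remaining classical groups with $n$ large, and each remaining Lie type with $q$ large. None of the thresholds below depends on $p$.

\emph{Symplectic and orthogonal groups with $n$ large.} By Theorem \ref{thm:three} we may assume that $p\ne l$ and $\kappa\le2$, so that $e\ge n/3$. If $\kappa=2$, then Lemma \ref{lem:cosets}(iv) gives $r(D)\le n/3$, and Proposition \ref{prop:cover}(i) gives $S=X^4$.

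Let $\kappa=1$. If $q$ is odd, we use Proposition \ref{prop:regular}(ii) and Theorem \ref{thm:twoclasses}(i). If $q$ is even, we have $r(D)\le n/2$, so Proposition \ref{prop:cover}(ii) covers all $g$ with $\supp(g)\ge n/100$. Any other $g$ acts trivially on a non-degenerate subspace of codimension at most $n/50$. It therefore lies in the classical group of a subspace carrying one block. That subspace has dimension $e\ge n/2$, and the block is regular on it, so Proposition \ref{prop:cover}(i) applies there.

\emph{Symplectic and orthogonal groups with $q$ large.} Let $m'$ be the Witt index of $V$. Suppose that $p$ divides $|SL_{m'}(q)|$. Let $H$ be the subgroup $SL_{m'}(q)$ of the stabiliser of a maximal totally singular subspace if $m'\ge3$, and let $H=SL_2(q)^2$ if $S=Sp_4(q)$. The diagonal torus of $H$ lies in a maximally split torus of $S$, and no root vanishes on it identically. For large $q$ it therefore contains an element $y$ that is regular in $S$. Proposition \ref{prop:regular}(i) gives $y\in X^2$, and Theorem \ref{thm:twoclasses}(ii) finishes this case.

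If $p$ does not divide $|SL_{m'}(q)|$, then $p\ne l$ and $e>m'$. Hence $n\le2e$, with strict inequality in the symplectic case. Now we use Proposition \ref{prop:regular}(ii) and Theorem \ref{thm:twoclasses}(i).

\emph{Exceptional groups with $q$ large.} When $p\ne l$, let $f$ be the order of $q$ modulo $p$. The group $S$ contains an image of each group $H$ listed in Table \ref{tab:exc}. These are the standard subgroups of maximal rank, except that for ${}^3D_4(q)$ and $E_6^\pm(q)$ we take those of $G_2(q)$ and $F_4(q)$ respectively. In every case the diagonal torus of $H$ lies in a maximally split torus of $S$ and, for large $q$, contains an element $y$ that is regular in $S$. If $p=l$, or if $f$ is not listed in the table, then Proposition \ref{prop:regular} applies to each factor of one of the groups $H$. So $y\in X^2$, and we conclude as before.

\begin{table}[h]
\caption{Exceptional groups}\label{tab:exc}
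\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllcc}
\hline
$G$ & $H$ & Remaining $f$ & $c_1$ & $c_2$\\
\hline
$G_2(q)$ & $SL_3(q)$ & $6$ & $2$ & $3$\\
${}^3D_4(q)$ & $SL_3(q)$ & $6,12$ & $4$ & $5$\\
${}^2F_4(q)$ & $SL_2(q)^2$, $Sp_4(q)$ & $6,12$ & $2$ & $11/2$\\
$F_4(q)$ & $SL_2(q)^4$, $Spin_8^+(q)$ & $8,12$ & $4$ & $8$\\
$E_6(q)$ & $SL_2(q)^4$, $Spin_8^+(q)$ & $5,8,9,12$ & $8$ & $11$\\
${}^2E_6(q)$ & $SL_2(q)^4$, $Spin_8^+(q)$ & $8,10,12,18$ & $8$ & $11$\\
$E_7(q)$ & $SL_8(q)$ & $9,10,12,14,18$ & $13$ & $17$\\
$E_8(q)$ & $SL_9(q)$, $Spin_{16}^+(q)$ & $15,18,20,24,30$ & $14$ & $29$\\
\hline
\end{tabular}
\end{table}

For the remaining values of $f$ there is an element $x$ of order $p$ with $|C_S(x)|=O(q^{c_1})$. For ${}^3D_4(q)$ with $f=6$, take $x\in SU_3(q)<G_2(q)$. Its three eigenvalues are distinct and non-trivial, so $x$ is regular in $S$. In all other cases the Sylow $p$-subgroups are cyclic, and $C_S(x)$ is the centraliser of the corresponding Sylow torus; see \cite{BMM}. This is a maximal torus, except that it has semisimple part $A_1$ for $E_6^\pm(q)$ with $f=5,10$, part ${}^2A_2$ for $(E_7,10)$ and $(E_8,18)$, and part $A_1(q^3)$ for $(E_7,12)$.

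On the other hand, the least non-trivial character degree $d_0$ of $S$ is at least a positive constant times $q^{c_2}$ \cite{Lub}. Since $c_1<c_2$, for large $q$ and any $g\in S$ we have
\[
\sum_{1\ne\chi\in\Irr(S)}\frac{|\chi(x)|^4|\chi(g)|}{\chi(1)^3}\le\frac{|C_S(x)|^2}{d_0^2}<1 .
\]
The Frobenius formula now gives $S=X^4$. \qed

\section{Groups of $p$-width three}\label{sec:sharp}

The lower bound is an elementary rank argument, of the kind generalised by Scott's inequality \cite{Sc}.

\begin{prop}\label{prop:lower}
Suppose that $n>p$ and that $q-\epsilon$ does not divide $pn$. Then we have $w_p(PSL_n^\epsilon(q))\ge3$.
\end{prop}

\begin{proof}
Let $\lambda$ have order $q-\epsilon$, and put $g=\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{1-n})\in S$. If the image of $g$ is a product of at most two elements of order $p$, then $g=x_1x_2$ with $x_i\in S$ and $x_i^p\in Z(S)$. In particular $x_i^{pn}=1$.

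The minimal polynomial of $x_2$ has degree at most $p<n$. So over the algebraic closure, $x_2$ has an eigenspace of dimension at least $2$, and this meets the $\lambda$-eigenspace of $g$ in a non-zero vector. That vector is also an eigenvector of $x_1=gx_2^{-1}$. Hence $\lambda^{pn}=1$, a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{thm:sharp}:}
Since $n\ge3p$, Theorem \ref{thm:three} gives $w_p(G)\le3$. Proposition \ref{prop:lower} gives the reverse inequality. \qed

\begin{rem*}
In \cite[\S5]{M2}, Artin's conjecture on primitive roots is used to produce groups of unbounded rank over a given prime field $\FF_l$ with $w_p\ge3$ for some odd $p$. The groups $PSU_n(l)$ with $n$ prime to $l+1$ do this unconditionally, for any fixed $p\ge5$.
\end{rem*}

\end{document}
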